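# An Elementary Approach to Periodic Normalization at Codim 1 Bifurcations of Limit Cycles in DDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosschaert, Lentjes, Spek and Kuznetsov recently expressed the critical normal form coefficients of the fold, period-doubling and Neimark-Sacker bifurcations of limit cycles in delay differential equations (DDEs) through a characteristic operator. Their derivation passes through the sun-star calculus. We give a short proof of these formulas that uses only ordinary solutions of the DDE. Solutions on the center manifold are expanded in their amplitude, and each secular factor $(t-s)^j$ in the expansion produces the $j$th derivative of the characteristic operator. The proof covers arbitrary finite delays, discrete or distributed, and needs two derivatives of the right-hand side for the fold and three in the other cases. It also corrects a constant factor in the period-doubling formula.

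## 1 Introduction

In a generic one-parameter family of DDEs, a limit cycle loses hyperbolicity through a fold, a period-doubling or a Neimark-Sacker bifurcation. In each case, one coefficient of a periodic normal form decides the character of the bifurcation. The main result of Bosschaert, Lentjes, Spek and Kuznetsov [2] consists of three formulas that give these coefficients in terms of linear periodic boundary-value problems in $\mathbb C^n$. We collect these formulas in Theorem 4.1 and prove them by elementary means.

### 1.1 Background, aims and method

We study the classical delay differential equation

$$\dot x(t)=F(x_t), \tag{DDE}$$

where $F:X\to\mathbb R^n$ is defined on $X=C([-h,0],\mathbb R^n)$ with $0<h<\infty$, and $x_t(\theta)=x(t+\theta)$.

For ordinary differential equations, periodic normal forms near a cycle go back to Iooss [6]. Their coefficients were computed by Kuznetsov, Govaerts, Doedel and Dhooge [8]. For (DDE), the center manifold near a cycle and the normal form coordinates on it were constructed by Lentjes, Spek, Bosschaert and Kuznetsov [10, 11]. Záthurecký [15] treated the period-doubling bifurcation by Lyapunov-Schmidt reduction.

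The derivation in [2] starts from a homological equation in the sun-star space $X^{\odot\star}$. Solving it requires several non-closed operators on spaces of periodic functions, their eigenfunctions and adjoint eigenfunctions, pairing identities, a resolvent, a bordered inverse and a direct sum decomposition. The final formulas, however, can be written with the *characteristic operator* $\Delta(z)$ and its adjoint alone. The sun-star framework has since been applied to periodically forced equations [9], and Lentjes and de Wolff [12] have developed a general theory of characteristic operators.

The closest earlier work is the supplement of [2]. There, the sun-star equation is split into two components and a transport equation is solved for the second. The resulting boundary-value problems are then discretized in the case of discrete delays. We reach problems of the same kind directly, from two observations.

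1. A point of the center manifold is the history of a solution, and the normal form tells us what that solution is. Its Taylor coefficients with respect to the amplitude at time $s$ are sums of terms $(t-s)^je^{z(t-s)}u(t)$ with $u$ periodic or antiperiodic.
2. If such a term is inserted into the linearized equation, the defect at time $s$ is $(\Delta^{(j)}(z)u)(s)$.

Each coefficient then follows by pairing one equation with a null function of the adjoint of $\Delta(z)$.

These ideas have a history. Reading the past off a reduced flow underlies the parametrization method for DDEs [4, 14], see also [1]. Working directly with secular terms is the method of multiple scales, which was applied to Hopf bifurcations of DDEs in [3, 13]. The formulas and the operator $\Delta(z)$ are due to [2], and our contribution is the proof. As in [2], we start from normal form coordinates, since these define the coefficients. No lemma of [2, 11, 12] enters the argument.

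### 1.2 Overview

In Section 2 we recall the periodic normal forms and state what is meant by normal form coordinates. In Section 3 we prove the linear facts that we need about the characteristic operator. In Section 4 we state and prove the formulas. In Section 5 we compare them with the expressions printed in [2] and check one constant on an example.

## 2 Periodic normal forms for DDEs

Let $F$ be of class $C^N$, where $N=2$ for the fold and $N=3$ otherwise. Let $\gamma$ be a nonconstant $T$-periodic solution of (DDE), with orbit $\Gamma=\{\gamma_t:t\in\mathbb R\}$. Repeated differentiation of (DDE) shows that $\gamma$ is of class $C^{N+1}$. Hence $L(t):=DF(\gamma_t)$ is of class $C^1$ in the operator norm, and $q_0:=\dot\gamma$ is a nonzero $T$-periodic solution of

$$\dot y(t)=L(t)y_t. \tag{2.1}$$

All linear and multilinear maps are complexified when necessary. The *monodromy operator* $U$ sends $y_0$ to $y_T$ for solutions $y$ of (2.1). Its nonzero eigenvalues are the *Floquet multipliers*, and $\Lambda_0$ denotes the set of those on the unit circle. For $X$-valued functions $\psi_i$ we put

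$$B(\psi_1,\psi_2)(\tau):=D^2F(\gamma_\tau)(\psi_1(\tau),\psi_2(\tau)),$$

and we define $C(\psi_1,\psi_2,\psi_3)$ in the same way from $D^3F$.

### 2.1 The three normal forms

In the following systems, the right-hand sides are continuous and the remainders are uniform in $\tau\in\mathbb R$ as $\xi\to0$.

**Fold.** Here $\Lambda_0=\{1\}$, with algebraic multiplicity two and geometric multiplicity one. The normal form is

$$\dot\tau=1+\xi+a\xi^2+o(\xi^2),\qquad \dot\xi=b\xi^2+o(\xi^2),\qquad \xi\in\mathbb R. \tag{2.2}$$

The bifurcation is nondegenerate if $b\neq0$.

**Period-doubling.** Here $\Lambda_0=\{1,-1\}$ and both multipliers are simple. The normal form is

$$\dot\tau=1+a\xi^2+o(\xi^3),\qquad \dot\xi=c\xi^3+o(\xi^3),\qquad \xi\in\mathbb R. \tag{2.3}$$

The bifurcation is supercritical if $c<0$ and subcritical if $c>0$.

**Neimark-Sacker.** Here $\Lambda_0=\{1,e^{\pm i\omega T}\}$, the three multipliers are simple, and $e^{ij\omega T}\ne1$ for $j=1,2,3,4$. The normal form is

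$$\dot\tau=1+a|\xi|^2+o(|\xi|^3),\qquad \dot\xi=i\omega\xi+d\xi|\xi|^2+o(|\xi|^3),\qquad \xi\in\mathbb C. \tag{2.4}$$

The bifurcation is supercritical if $\operatorname{Re}d<0$ and subcritical if $\operatorname{Re}d>0$.

### 2.2 Normal form coordinates

For real $\xi$, the index $\nu$ below is a positive integer. For complex $\xi$ it is a pair $\nu=(i,j)$, with $\xi^\nu=\xi^i\bar\xi^j$, $\nu!=i!\,j!$ and $|\nu|=i+j$.

**Definition 2.1.** *Normal form coordinates* consist of a system of the form (2.2), (2.3) or (2.4), according to the case, and an $X$-valued map $\mathcal H(\tau,\xi)$, defined for $\tau\in\mathbb R$ and small $\xi$, with the following properties.

1. If $(\tau(t),\xi(t))$ solves the system on a compact interval $J$ and $\xi(t)$ stays small, then (DDE) has a solution $x$ on $J$ with $x_t=\mathcal H(\tau(t),\xi(t))$.

2. Uniformly in $\tau$,
$$\mathcal H(\tau,\xi)=\gamma_\tau+\sum_{1\le|\nu|\le N}\frac1{\nu!}h_\nu(\tau)\xi^\nu+o(|\xi|^N). \tag{2.5}$$
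The $h_\nu$ are continuous, those with $|\nu|<N$ are of class $C^1$, and those with $|\nu|=1$ are not identically zero. They are $T$-periodic, except that $h_\nu(\tau+T)=(-1)^\nu h_\nu(\tau)$ in the period-doubling case.

We write $k_\nu(\tau):=h_\nu(\tau)(0)\in\mathbb C^n$.

**Remark 2.2.** For sufficiently smooth $F$, the center manifold of $\Gamma$ carries such coordinates in each of the three cases [10, 11]. Property 1 expresses that the manifold is locally positively invariant and that the normal form describes the flow on it. The derivation in [2, Sections 2.1 and 4.1] starts from these coordinates, with remainders $O(|\xi|^{N+1})$ and differentiable $h_\nu$, so its setting is contained in ours. The proofs below use only Definition 2.1. ◊

## 3 Periodic linear computations

For $\rho=\pm1$, let $P_\rho$ be the Banach space of continuous functions $u:\mathbb R\to\mathbb C^n$ with $u(t+T)=\rho u(t)$. Let $P^1_\rho$ be the space of its $C^1$ members, with the $C^1$-norm. Thus $\rho=1$ gives $T$-periodic and $\rho=-1$ gives $T$-antiperiodic functions. We write $\mathcal N$ for a null space and $\mathcal R$ for a range.

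### 3.1 The characteristic operator and its Jordan chains

The characteristic operator $\Delta(z):P^1_\rho\to P_\rho$ of [2] is

$$(\Delta(z)u)(s)=\dot u(s)+zu(s)-L(s)\big[\theta\mapsto e^{z\theta}u(s+\theta)\big]. \tag{3.1}$$

Its derivatives with respect to $z$ make sense for all $u\in P_\rho$:

$$(\Delta^{(j)}(z)u)(s)=\delta_{j1}u(s)-L(s)\big[\theta\mapsto\theta^je^{z\theta}u(s+\theta)\big],\qquad j\ge1. \tag{3.2}$$

These two formulas say precisely that

$$\dot y(s)-L(s)y_s=(\Delta^{(j)}(z)u)(s)\qquad\text{for}\quad y(t)=(t-s)^je^{z(t-s)}u(t). \tag{3.3}$$

For $j\geq1$, continuity of $u$ suffices in (3.3).

A *Jordan chain of length $m$* of $\Delta(\sigma)$ is a list $u_0,\dots,u_{m-1}\in P^1_\rho$ with $u_0\neq0$ and

$$\sum_{l=0}^i\frac1{l!}\Delta^{(l)}(\sigma)u_{i-l}=0,\qquad 0\le i<m.$$

The next lemma is a piece of classical Floquet theory [5, Chapter 8]. See [12] for a full multiplicity theorem.

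**Lemma 3.1.** *Let $\lambda=\rho e^{\sigma T}$. Then $\dim\mathcal N(\Delta(\sigma))\le\dim\mathcal N(U-\lambda)$, and no Jordan chain of $\Delta(\sigma)$ is longer than the algebraic multiplicity of $\lambda$.*

*Proof.* By (3.1),

$$\dot y(t)-L(t)y_t=e^{zt}(\Delta(z)u)(t)\qquad\text{for}\quad y(t)=e^{zt}u(t). \tag{3.4}$$

If $\Delta(\sigma)u=0$, then $y(t)=e^{\sigma t}u(t)$ solves (2.1) and $Uy_0=\lambda y_0$. If $y_0=0$, then $y(t)=0$ for $t\ge0$ by uniqueness, and so $u=0$. This proves the first claim.

Now let $u_0,\dots,u_m$ be a Jordan chain and put $u(z)=\sum_i(z-\sigma)^iu_i$. Then $\Delta(z)u(z)=O(|z-\sigma|^{m+1})$. Take $u=u(z)$ in (3.4) and differentiate $m$ times at $z=\sigma$. This shows that

$$y(t)=e^{\sigma t}\sum_{l=0}^m\frac{t^l}{l!}u_{m-l}(t)$$

solves (2.1) on $\mathbb R$. On histories of such solutions, $U$ acts as the shift $t\mapsto t+T$. Therefore $U-\lambda$ replaces each factor $t^l$ by $\lambda((t+T)^l-t^l)$. It follows that $(U-\lambda)^my_0$ is $(\lambda T)^m$ times the history at time $0$ of $e^{\sigma t}u_0(t)$, which is an eigenvector by the first part. Hence the algebraic multiplicity is at least $m+1$. ∎

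### 3.2 Solvability of periodic linear equations

To write down the adjoint, we represent $L$ as

$$L(t)\psi=\int_{[0,h]}M(t,\theta)\psi(-\theta)\,\mu(d\theta). \tag{3.5}$$

Here $\mu$ is a finite positive measure, the matrix $M(t,\theta)$ is continuous and $T$-periodic in $t$, and $\sup_t|M(t,\cdot)|\in L^1(\mu)$. For discrete delays, $\mu$ is simply the counting measure on the delays.

In general, the Riesz representation theorem turns $L$ into a $C^1$ curve of matrix-valued measures. Put $\mu=\sum_i2^{-i}|L(t_i)|$ for a dense sequence $(t_i)$. The curve then lies in the closed subspace $L^1(\mu)$. Let $M(0,\cdot)$ be a density of $L(0)$, represent $\dot L$ on $[0,T]$ by a function $G\in L^1(dt\otimes\mu)$, and set

$$M(t,\theta)=M(0,\theta)+\int_0^tG(t',\theta)\,dt'.$$

Since $L(T)=L(0)$, this extends periodically in $t$ for $\mu$-almost every $\theta$, and it has the stated properties.

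For row-valued $C^1$ functions $p$ with $p(t+T)=\rho p(t)$, the adjoint characteristic operator of [2] is

$$(\Delta^\star(z)p)(t)=-\dot p(t)+zp(t)-\int_{[0,h]}e^{-z\theta}p(t+\theta)M(t+\theta,\theta)\,\mu(d\theta).$$

By dominated convergence, the integral term is a bounded operator on the row-valued version of $P_\rho$. Let $\langle p,u\rangle_T:=\int_0^Tp(t)u(t)\,dt$. Integration by parts, Fubini's theorem and a shift of $t$ by $\theta$ in a $T$-periodic integrand give

$$\langle\Delta^\star(z)p,u\rangle_T=\langle p,\Delta(z)u\rangle_T. \tag{3.6}$$

The Fredholm alternative for periodic DDEs is classical [5]. We include the standard proof for dual systems, compare [7, Chapter 4].

**Lemma 3.2.** *The null spaces of $\Delta(z)$ and $\Delta^\star(z)$ have the same finite dimension. A function $f\in P_\rho$ lies in $\mathcal R(\Delta(z))$ if and only if $\langle p,f\rangle_T=0$ for all $p\in\mathcal N(\Delta^\star(z))$.*

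*Proof.* The maps $u\mapsto\pm\dot u+u$ are isomorphisms from $P^1_\rho$ onto $P_\rho$, because $e^{\mp T}\ne\rho$. The operators $\Delta(z)$ and $\Delta^\star(z)$ differ from these maps by operators that are bounded in the supremum norm. Such operators are compact from $P^1_\rho$ to $P_\rho$ by the Arzelà-Ascoli theorem. By the Riesz-Schauder theorem, a compact perturbation of an isomorphism is Fredholm of index zero.

The pairing is nondegenerate. By (3.6), independent null functions of either operator therefore give independent functionals that vanish on the range of the other. Hence

$$\dim\mathcal N(\Delta^\star(z))\le\operatorname{codim}\mathcal R(\Delta(z))=\dim\mathcal N(\Delta(z)),$$

and the reverse inequality holds by symmetry. So equality holds, and the functionals $\langle p,\cdot\rangle_T$ span the annihilator of $\mathcal R(\Delta(z))$. ∎

**Proposition 3.3.** *Let $\lambda=\rho e^{\sigma T}$.*

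*(a) If $\lambda$ is not a Floquet multiplier, then $\Delta(\sigma)$ is invertible.*

*(b) Suppose that $\lambda$ has geometric multiplicity one and algebraic multiplicity $m$, and let $u_0,\dots,u_{m-1}$ be a Jordan chain of $\Delta(\sigma)$. Then $u_0$ spans $\mathcal N(\Delta(\sigma))$, and there is exactly one $p\in\mathcal N(\Delta^\star(\sigma))$ with*

$$\Big\langle p,\sum_{l=1}^m\frac1{l!}\Delta^{(l)}(\sigma)u_{m-l}\Big\rangle_T=1.$$

*Proof.* By Lemmas 3.1 and 3.2, both null spaces have dimension zero in (a) and dimension one in (b). Part (a) now follows from Lemma 3.2. If the pairing in (b) vanished for $p\neq0$, the sum would equal $-\Delta(\sigma)u_m$ for some $u_m\in P^1_\rho$. This would give a Jordan chain of length $m+1$, contrary to Lemma 3.1. ∎

## 4 Periodic normalization along solutions

**Theorem 4.1.** *Let $F$ be of class $C^N$ and let normal form coordinates be given. In the statements below, $\tau\in\mathbb R$ and $\theta\in[-h,0]$.*

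***(i) Fold.*** *Write $\varphi_1=h_1$ and $q_1=k_1$. Then*

$$\Delta(0)q_1=-\Delta'(0)q_0,\qquad \varphi_1(\tau)(\theta)=q_1(\tau+\theta)+\theta q_0(\tau+\theta). \tag{4.1}$$

*There is exactly one $T$-periodic null function $p$ of $\Delta^\star(0)$ with $\langle p,\Delta'(0)q_1+\frac12\Delta''(0)q_0\rangle_T=1$, and*

$$b=\tfrac12\big\langle p,\ B(\varphi_1,\varphi_1)-2\Delta'(0)\dot q_1-\Delta''(0)\dot q_0\big\rangle_T. \tag{4.2}$$

***(ii) Period-doubling.*** *Write $\varphi=h_1$ and $q=k_1$. Then $q$ spans the $T$-antiperiodic null space of $\Delta(0)$, and $\varphi(\tau)(\theta)=q(\tau+\theta)$. There are unique null functions $r$ ($T$-periodic) and $p$ ($T$-antiperiodic) of $\Delta^\star(0)$ with $\langle r,\Delta'(0)q_0\rangle_T=\langle p,\Delta'(0)q\rangle_T=1$. Moreover, $a=\frac12\langle r,B(\varphi,\varphi)\rangle_T$,*

$$\Delta(0)k_2=B(\varphi,\varphi)-2a\Delta'(0)q_0,\qquad h_2(\tau)(\theta)=k_2(\tau+\theta)+2a\theta q_0(\tau+\theta), \tag{4.3}$$

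*and*

$$c=\tfrac16\big\langle p,\ C(\varphi,\varphi,\varphi)+3B(\varphi,h_2)-6a\Delta'(0)\dot q\big\rangle_T. \tag{4.4}$$

***(iii) Neimark-Sacker.*** *Write $\varphi=h_{10}$ and $q=k_{10}$. Then $q$ spans the $T$-periodic null space of $\Delta(i\omega)$, and $\varphi(\tau)(\theta)=e^{i\omega\theta}q(\tau+\theta)$. There are unique $T$-periodic null functions $r$ of $\Delta^\star(0)$ and $p$ of $\Delta^\star(i\omega)$ with $\langle r,\Delta'(0)q_0\rangle_T=\langle p,\Delta'(i\omega)q\rangle_T=1$. Moreover, $a=\langle r,B(\varphi,\bar\varphi)\rangle_T$,*

$$k_{20}=\Delta(2i\omega)^{-1}B(\varphi,\varphi),\qquad h_{20}(\tau)(\theta)=e^{2i\omega\theta}k_{20}(\tau+\theta), \tag{4.5}$$

$$\Delta(0)k_{11}=B(\varphi,\bar\varphi)-a\Delta'(0)q_0,\qquad h_{11}(\tau)(\theta)=k_{11}(\tau+\theta)+a\theta q_0(\tau+\theta), \tag{4.6}$$

*and*

$$d=\tfrac12\big\langle p,\ C(\varphi,\varphi,\bar\varphi)+B(h_{20},\bar\varphi)+2B(h_{11},\varphi)-2a\Delta'(i\omega)\dot q\big\rangle_T. \tag{4.7}$$

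***(iv) Choices.*** *The formulas give the same $b$, $c$ and $d$ if $q_1$, $k_2$ and $k_{11}$ are replaced by any other real $T$-periodic solutions of their equations in (4.1), (4.3) and (4.6), with $\varphi_1$, $h_2$ and $h_{11}$ changed accordingly. In (ii) and (iii), any normalization of $q$, such as $\int_0^T|q|^2\,dt=1$, can be achieved by rescaling $\xi$.*

By (iv), the formulas can be evaluated without knowing $\mathcal H$. The rest of this section proves the theorem.

### 4.1 From secular terms to the critical coefficients

Fix $s\in\mathbb R$, let $J=[s-h-1,s+1]$, and write $\theta=t-s$. Since $\dot\xi=O(|\xi|)$, Peano's theorem and Gronwall's inequality give, for small $\varepsilon$, a solution of the normal form on $J$ with

$$\tau(s)=s,\qquad\xi(s)=\varepsilon,\qquad\xi(t)=O(|\varepsilon|).$$

Let $x^\varepsilon$ be the corresponding solution of (DDE). As $x^\varepsilon(t)=\mathcal H(\tau(t),\xi(t))(0)$, we have

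$$x^\varepsilon(t)=\gamma(\tau(t))+\sum_{1\le|\nu|\le N}\frac1{\nu!}k_\nu(\tau(t))\,\xi(t)^\nu+o(|\varepsilon|^N). \tag{4.8}$$

In each of the three cases we will expand $\tau(t)$ and $\xi(t)$ in $\varepsilon$ and obtain

$$x^\varepsilon(t)=\gamma(t)+\sum_{1\le|\nu|\le N}\frac1{\nu!}y_\nu(t)\,\varepsilon^\nu+o(|\varepsilon|^N) \tag{4.9}$$

with continuous $y_\nu$. All remainders are uniform on $J$.

Let $R_\nu$ be the coefficient of $\xi^\nu/\nu!$ in $\frac12B(w,w)+\frac16C(w,w,w)$, where $w$ denotes the sum in (2.5). The cubic term is omitted if $N=2$. Note that $R_\nu=0$ for $|\nu|=1$.

**Lemma 4.2.** *Suppose that (4.9) holds for every $s$, and that for some index $\nu$,*

$$y_\nu(t)=e^{z\theta}\big(k_\nu(t)+\theta u(t)+\theta^2v(t)\big),$$

*where $z\in\mathbb C$ and the continuous functions $u,v$ do not depend on $s$. Then $k_\nu$ is of class $C^1$, and*

$$h_\nu(s)(\theta)=y_\nu(s+\theta)\quad(-h\le\theta\le0),\qquad \Delta(z)k_\nu+\Delta'(z)u+\Delta''(z)v=R_\nu.$$

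*Proof.* The first identity follows by comparing coefficients in $x^\varepsilon_s=\mathcal H(s,\varepsilon)$. For the second, insert (4.9) into

$$x^\varepsilon(t)-x^\varepsilon(s)=\int_s^tF(x^\varepsilon_{t'})\,dt',\qquad|t-s|\le1.$$

Taylor's formula for $F$ holds uniformly along the compact set $\Gamma$. So the integrand has an expansion in $\varepsilon$ to order $N$ that is uniform in $t'$ and has continuous coefficients. Hence $y_\nu$ is differentiable at $s$, and $\dot y_\nu(s)$ is the coefficient of $\varepsilon^\nu/\nu!$ in $F(x^\varepsilon_s)=F(\mathcal H(s,\varepsilon))$. That is,

$$\dot y_\nu(s)-L(s)h_\nu(s)=R_\nu(s). \tag{4.10}$$

The function $\theta u(t)+\theta^2v(t)$ has derivative $u(s)$ at $t=s$. Therefore $k_\nu$ is differentiable at $s$, with $\dot k_\nu(s)=\dot y_\nu(s)-zk_\nu(s)-u(s)$. By (4.10), this is continuous in $s$. Finally, $h_\nu(s)$ is the history of $y_\nu$ at time $s$, so (3.3) turns (4.10) into the second identity. ∎

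From here on, the functions in the expressions for $y_\nu$ are evaluated at $t$. We repeatedly use that, by (3.6), pairing with a null function of $\Delta^\star(z)$ removes the term $\Delta(z)k_\nu$.

### 4.2 Fold bifurcation

By (2.2), $\xi=\varepsilon+O(\varepsilon^2)$. Inserting this into (2.2) and integrating gives

$$\xi=\varepsilon+b\theta\varepsilon^2+o(\varepsilon^2),\qquad \tau=t+\theta\varepsilon+\big(a\theta+\tfrac12b\theta^2\big)\varepsilon^2+o(\varepsilon^2).$$

In (4.8) we expand $\gamma(\tau)$ to second order and $q_1(\tau)$ to first order around $t$. This yields (4.9) with

$$y_1=q_1+\theta q_0,\qquad y_2=k_2+2\theta(aq_0+bq_1+\dot q_1)+\theta^2(bq_0+\dot q_0).$$

Lemma 4.2 for $y_1$ gives (4.1). Thus $q_0,q_1$ is a Jordan chain, and Proposition 3.3(b) with $m=2$ provides $p$. Lemma 4.2 for $y_2$ gives

$$\Delta(0)k_2+2\Delta'(0)(aq_0+bq_1+\dot q_1)+\Delta''(0)(bq_0+\dot q_0)=B(\varphi_1,\varphi_1).$$

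Pair this equation with $p$. The term containing $a$ vanishes, because $\Delta'(0)q_0=-\Delta(0)q_1$. The terms containing $b$ add up to $2b$ by the normalization of $p$. This proves (4.2).

### 4.3 Period-doubling bifurcation

In the same way, (2.3) gives

$$\xi=\varepsilon+c\theta\varepsilon^3+o(\varepsilon^3),\qquad \tau=t+a\theta\varepsilon^2+o(\varepsilon^3).$$

Since $q$ and $k_2$ are of class $C^1$ and $k_3$ is continuous, (4.8) yields (4.9) with

$$y_1=q,\qquad y_2=k_2+2a\theta q_0,\qquad y_3=k_3+6\theta(a\dot q+cq).$$

Lemma 4.2 for $y_1$ gives $\Delta(0)q=0$ and the formula for $\varphi$. In particular $q\neq0$. Apply Proposition 3.3(b) with $m=1$ to $q_0$ (with $\rho=1$) and to $q$ (with $\rho=-1$). This provides $r$ and $p$, and shows that $q$ spans the antiperiodic null space.

Lemma 4.2 for $y_2$ gives (4.3), and pairing with $r$ gives the value of $a$. For $y_3$ it gives

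$$\Delta(0)k_3+6\Delta'(0)(a\dot q+cq)=C(\varphi,\varphi,\varphi)+3B(\varphi,h_2).$$

As $k_3$ is $T$-antiperiodic, pairing with $p$ proves (4.4).

### 4.4 Neimark-Sacker bifurcation

Applying the same reasoning to $e^{-i\omega\theta}\xi$, we obtain from (2.4)

$$\xi=e^{i\omega\theta}\big(\varepsilon+d\theta\varepsilon^2\bar\varepsilon\big)+o(|\varepsilon|^3),\qquad \tau=t+a\theta\varepsilon\bar\varepsilon+o(|\varepsilon|^3).$$

Hence (4.8) yields (4.9) with

$$y_{10}=e^{i\omega\theta}q,\qquad y_{20}=e^{2i\omega\theta}k_{20},\qquad y_{11}=k_{11}+a\theta q_0,$$

$$y_{30}=e^{3i\omega\theta}k_{30},\qquad y_{21}=e^{i\omega\theta}\big(k_{21}+2\theta(a\dot q+dq)\big),$$

and $y_{ji}=\bar y_{ij}$.

Lemma 4.2 for $y_{10}$ gives $\Delta(i\omega)q=0$ and the formula for $\varphi$, so that $q\ne0$. Proposition 3.3(b) with $m=1$, applied to $q_0$ and to $q$, provides $r$ and $p$ and shows that $q$ spans the null space.

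The nonresonance conditions imply $e^{2i\omega T}\notin\Lambda_0$. So $\Delta(2i\omega)$ is invertible by Proposition 3.3(a), and Lemma 4.2 for $y_{20}$ gives (4.5). For $y_{11}$ the lemma gives (4.6), and pairing with $r$ gives the value of $a$. For $y_{21}$ it gives

$$\Delta(i\omega)k_{21}+2\Delta'(i\omega)(a\dot q+dq)=C(\varphi,\varphi,\bar\varphi)+B(h_{20},\bar\varphi)+2B(h_{11},\varphi).$$

Pairing with $p$ proves (4.7).

### 4.5 Freedom in the coordinates

By Proposition 3.3(b), two real solutions of the equation for $q_1$, $k_2$ or $k_{11}$ differ by a real multiple of $q_0$. We show that each such multiple comes from a change of phase.

For $\kappa\in\mathbb R$, use $\tau-\kappa\xi$ as the new phase in the fold case, and $\tau-\kappa|\xi|^2$ in the other two cases. The parametrization becomes $\mathcal H(\tau+\kappa\xi,\xi)$ or $\mathcal H(\tau+\kappa|\xi|^2,\xi)$. Up to complex conjugation, the only coefficients in (2.5) that change are the following.

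| Case | New coefficients |
|---|---|
| Fold | $h_1+\kappa\dot\gamma_\tau$ and $h_2+2\kappa\dot h_1+\kappa^2\ddot\gamma_\tau$ |
| Period-doubling | $h_2+2\kappa\dot\gamma_\tau$ and $h_3+6\kappa\dot h_1$ |
| Neimark-Sacker | $h_{11}+\kappa\dot\gamma_\tau$ and $h_{21}+2\kappa\dot h_{10}$ |

In (2.2), the number $a$ becomes $a-\kappa b$ and $b$ is unchanged. In (2.3) and (2.4) all coefficients are unchanged, because $\frac{d}{dt}|\xi|^2=O(|\xi|^4)$. So the new coordinates again satisfy Definition 2.1, with the same $b$, $c$ or $d$. Parts (i)–(iii), applied to them, give the first claim of (iv).

Finally, multiplying $\xi$ by a nonzero real or complex constant preserves the form of (2.3) or (2.4), respectively, and divides $q$ by that constant. This completes the proof of Theorem 4.1. ∎

## 5 Comparison and an example

The functions $q_1$, $h_2$ and $h_{11}$ selected in [2] are particular choices allowed by Theorem 4.1(iv). Formula (4.2) is the fold formula of [2]. Their formula for $d$ has $i\omega q+\dot q$ in place of $\dot q$, and an additional term $ia\omega$. These two changes cancel because $\langle p,\Delta'(i\omega)q\rangle_T=1$, so it agrees with (4.7).

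Two expressions in the arXiv version of [2] need a small correction.

- In the Neimark-Sacker case, $a$ is printed with $B(\varphi,\varphi)$. The solvability condition just before it has $B(\varphi,\bar\varphi)$, as in Theorem 4.1(iii).
- In the period-doubling case, the prefactor of $c$ is printed as $\frac13$ together with the normalization $\langle p,\Delta'(0)q\rangle_T=1$. The third-order equation in [2] gives $\frac16$, which is also the factor used in its supplement. The prefactor $\frac13$ would be correct for the normalization $\frac12$. The sign of $c$ is not affected.

The following example confirms the factor $\frac16$ independently of our proof.

**Example 5.1.** Regard the system

$$\dot v=iv+(1-|v|^2)v,\qquad \dot w=\tfrac i2w+\tfrac12(v\bar w-w)+|w|^2w$$

on $\mathbb C^2\cong\mathbb R^4$ as a DDE whose right-hand side depends only on the present state. The cycle $\gamma(t)=(e^{it},0)$ has multipliers $1$, $-1$, $e^{-4\pi}$ and $-e^{-2\pi}$. The surface $(v,w)=(e^{i\tau},\xi e^{i\tau/2})$ with $\xi\in\mathbb R$ is invariant, and on it $\dot\tau=1$ and $\dot\xi=\xi^3$. Thus $a=0$ and $c=1$.

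Here $q(t)=(0,e^{it/2})$, $h_2=0$, $\Delta'(0)$ is the identity, and $C(\varphi,\varphi,\varphi)=6q$. The pairing in (4.4) therefore equals $6$, so the prefactor must be $\frac16$. ◊

## 6 Conclusion and outlook

The formulas of [2] follow from the identity (3.3), the Fredholm alternative, and the first terms of the flow of each normal form. The dual spaces $X^\odot$ and $X^{\odot\star}$, and the adjoint eigenfunctions in them, are not needed once normal form coordinates are available. The boundary-value problems are the same as before, so the collocation methods of [2] apply unchanged.

The proof of Lemma 4.2 does not depend on the type of bifurcation, and (3.3) holds for every $j$. We therefore expect that the same computation gives the critical coefficients at codimension two bifurcations of limit cycles. We have not carried this out.

## References

[1] C. Bick, B. W. Rink and B. A. J. de Wolff, *Higher-order phase reduction for delay-coupled oscillators beyond the phase-shift approximation*, arXiv:2510.27524.

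[2] M. M. Bosschaert, B. Lentjes, L. Spek and Yu. A. Kuznetsov, *Numerical periodic normalization at codim 1 bifurcations of limit cycles in DDEs*, arXiv:2505.19786.

[3] S. L. Das and A. Chatterjee, *Multiple scales without center manifold reductions for delay differential equations near Hopf bifurcations*, Nonlinear Dynam. 30 (2002), 323–335.

[4] C. M. Groothedde and J. D. Mireles James, *Parameterization method for unstable manifolds of delay differential equations*, J. Comput. Dyn. 4 (2017), 21–70.

[5] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations*, Springer, 1993.

[6] G. Iooss, *Global characterization of the normal form for a vector field near a closed orbit*, J. Differential Equations 76 (1988), 47–76.

[7] R. Kress, *Linear Integral Equations*, 3rd ed., Springer, 2014.

[8] Yu. A. Kuznetsov, W. Govaerts, E. J. Doedel and A. Dhooge, *Numerical periodic normalization for codim 1 bifurcations of limit cycles*, SIAM J. Numer. Anal. 43 (2005), 1407–1435.

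[9] B. Lentjes, S. Daniëls, M. Follon and Yu. A. Kuznetsov, *Center manifolds and normal forms for nonlinearly periodically forced DDEs*, arXiv:2601.18918.

[10] B. Lentjes, L. Spek, M. M. Bosschaert and Yu. A. Kuznetsov, *Periodic center manifolds for DDEs in the light of suns and stars*, arXiv:2207.02480.

[11] B. Lentjes, L. Spek, M. M. Bosschaert and Yu. A. Kuznetsov, *Periodic normal forms for bifurcations of limit cycles in DDEs*, arXiv:2302.08806.

[12] B. Lentjes and B. A. J. de Wolff, *Characteristic operators and spectral properties of periodic evolutionary systems*, arXiv:2603.21711.

[13] A. H. Nayfeh, *Order reduction of retarded nonlinear systems – the method of multiple scales versus center-manifold reduction*, Nonlinear Dynam. 51 (2008), 483–500.

[14] J. Yang, J. Gimeno and R. de la Llave, *Parameterization method for state-dependent delay perturbation of an ordinary differential equation*, arXiv:2005.06084.

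[15] J. Záthurecký, *Period-doubling bifurcation of cycles in retarded functional differential equations*, J. Dynam. Differential Equations (2023).
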